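\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb C}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\FM}{\mathfrak M}
\newcommand{\bc}{\mathbf c}
\newcommand{\ba}{\mathbf a}
\newcommand{\sD}{\mathsf D}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Divisors detect the Euler characteristic]{Divisors detect the Euler characteristic for the moduli of one-dimensional sheaves on $\BP^2$}
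\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the cohomology rings of the moduli spaces $M_{d,\chi}$ of one-dimensional sheaves on the projective plane, and of the moduli stacks, for all $d\geq3$ and all $\chi$. The subalgebra generated by $H^2(M_{d,\chi})$ already determines $\chi$ up to sign modulo $d$. This removes the coprimality hypothesis from a theorem of Lim, Moreira and Pi, and shows that Woolf's classification up to isomorphism is also the classification up to homotopy equivalence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over $\BC$.

\subsection{Moduli of sheaves.}
Let $\FM_{d,\chi}$ be the stack of semistable sheaves on $\BP^2$ with Hilbert polynomial $dm+\chi$, and let $M_{d,\chi}$ be its moduli space. By Le Potier \cite{LeP}, $M_{d,\chi}$ is a normal irreducible projective variety of dimension $d^2+1$. It is smooth when $\gcd(d,\chi)=1$, and in general singular otherwise. The operations
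\[
F\mapsto F\otimes\CO(1),\qquad F\mapsto F^D=\mathcal{E}xt^1(F,\omega_{\BP^2})
\]
identify the spaces, and the stacks, for $\chi$ and $\chi'$ whenever $\chi\equiv\pm\chi'\bmod d$; see \cite{Mai}. Woolf \cite[Theorem 8.1]{Woolf} showed that for $d\geq3$ the varieties $M_{d,\chi}$ and $M_{d,\chi'}$ are isomorphic in no other case. His theorem covers every $\chi$. Its cohomological counterpart was known in the coprime case.

\begin{thm}[{\cite[Theorem 1.2]{LMP}}]\label{LMP}
Let $\chi$ and $\chi'$ be coprime to $d$. The graded algebras $H^*(M_{d,\chi},\BC)$ and $H^*(M_{d,\chi'},\BC)$ are isomorphic exactly when $\chi\equiv\pm\chi'\bmod d$.
\end{thm}

The proof in \cite{LMP} is a computer-assisted study of the first relations among the tautological generators. In general these generators do not descend to a singular $M_{d,\chi}$. Our main result removes the coprimality hypothesis, and uses only the part of the ring generated by divisors.

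\begin{thm}\label{main}
Let $d,d'\geq3$, and let $\chi,\chi'$ be arbitrary integers. The following are equivalent.
\begin{enumerate}
\item[(a)] $d=d'$ and $\chi\equiv\pm\chi'\bmod d$.
\item[(b)] $H^*(M_{d,\chi},\BC)\simeq H^*(M_{d',\chi'},\BC)$ as graded algebras.
\item[(c)] $H^*(\FM_{d,\chi},\BC)\simeq H^*(\FM_{d',\chi'},\BC)$ as graded algebras.
\item[(d)] The graded subalgebras generated by $H^2(M_{d,\chi},\BC)$ and by $H^2(M_{d',\chi'},\BC)$ are isomorphic.
\end{enumerate}
\end{thm}

The bound $d\geq3$ is needed, since $M_{2,0}\simeq M_{2,1}\simeq\BP^5$. The implication (d)$\Rightarrow$(a) strengthens Theorem \ref{LMP} in the coprime case as well. The proof does not use Theorem \ref{LMP}, and all its computations can be done by hand.

\begin{cor}
For $d\geq3$ and any $\chi,\chi'$, the spaces $M_{d,\chi}$ and $M_{d,\chi'}$ are homotopy equivalent if and only if they are isomorphic as varieties.
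\end{cor}

\subsection{Intersection numbers and $\chi$-independence.}
The intersection Betti numbers of $M_{d,\chi}$ do not depend on $\chi$ \cite{Bou,MS}. We show that the intersection numbers of divisors share this property up to a precise order, and we compute the first deviation. Put
\[
N=\tfrac12d(d+3),\qquad g=\tfrac12(d-1)(d-2),\qquad \mu=\chi/d,
\]
so that $\dim M_{d,\chi}=N+g$. Let $h\colon M_{d,\chi}\to|dH|=\BP^N$ be the Fitting support map, and let $L$ be the pull-back of the hyperplane class. Let $\theta$ be the rational theta class defined in \eqref{theta} below. We set
\[
v_j(\chi)=\int_{M_{d,\chi}}\frac{\theta^{g+j}L^{N-j}}{(g+j)!},\qquad
V_\chi(x)=\sum_{j=0}^Nv_j(\chi)x^j,\qquad \log V_\chi(x)=\sum_{j\geq1}\kappa_j(\chi)x^j .
\]
Here $v_0=1$. We call the $\kappa_j$ the \emph{cumulants}, and write $B_j$ for the Bernoulli polynomials.

\begin{thm}\label{numbers}
Assume $d\geq4$.
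\begin{enumerate}
\item[(a)] For $j\leq d-2$, the number $v_j(\chi)$ is independent of $\chi$.
\item[(b)] For $0\leq\chi<d$,
\[
v_{d-1}(\chi)-v_{d-1}(0)=(-1)^d\binom{N-d+1}{2}\frac{B_{2d-2}(\chi/d)-B_{2d-2}(0)}{(2d-2)!}.
\]
\item[(c)] We have $\kappa_2=(d-1)/160$. If $d\geq5$, then $\kappa_3=(33-20d)/60480$.
\end{enumerate}
\end{thm}

\subsection{Structure of the proof of Theorem \ref{main}.}
The polynomial $B_{2d-2}$ is strictly monotone on $[0,\frac12]$. Hence Theorem \ref{numbers}(b) recovers $\chi$ from the ring together with the basis $\theta,L$ of $H^2$. We prove parts (a) and (b) in Section \ref{sec:hecke}. Hecke modifications show that certain integrals are polynomial in $\chi$, and a flop determines how they fail to be periodic.

It remains to remove the dependence on the basis. In Section \ref{sec:nil} we show, for all but one value of $\pm\chi\bmod d$, that the multiples of $L$ are the only divisor classes whose $(N+1)$-st power vanishes. An isomorphism of rings therefore preserves the line $\BC L$, and it multiplies $\kappa_j$ by $\lambda^j$ for some $\lambda$ and all $2\leq j\leq N$. Part (c), proved in Section \ref{sec:loop}, forces $\lambda=1$ when $d\geq5$. Section \ref{sec:proof} assembles these steps and treats $d=3,4$.

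\subsection{Relations to other works.}
Kononov, Lim, Moreira and Pi \cite{KLMP} proved that $H^*(\FM_{d,\chi})$ is tautologically generated. They computed this ring for $d\leq4$, and for $d=5$ in the coprime case. Push-forwards of monomials in divisors on universal compactified Jacobians are studied in \cite{BMP}. In \cite[Theorem 0.6]{BMSY}, monomials in divisors are used to show that the cohomology of these Jacobians, as an algebra over the cohomology of the base, depends on the stability condition. In Theorem \ref{main} no compatibility with the base is assumed.

Several of our tools are borrowed. Formulas like \eqref{push} appear in \cite{Neg}, and polynomial behaviour of Hecke operators is central in \cite{HMMS}. Lemma \ref{flop} is a wall-crossing computation in the style of \cite{EG}. Bernoulli numbers are familiar from intersection theory on moduli of bundles on curves \cite{Tha}. The argument of Section \ref{sec:loop} is modelled on Nekrasov's equations \cite{Nek,BGG}. The integer $k$ and the sheaves $I_{Z/C}$ of Section \ref{sec:nil} come from Woolf's description of the nef cone \cite{Woolf}.

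\section{Tautological classes and Hecke modifications}\label{sec:hecke}

We write $S=\BP^2$, and $H$ for the class of a line.

\subsection{Tautological classes.}
Let $\BF$ be a flat family on $S\times X$ of pure one-dimensional sheaves with invariants $(d,\chi)$. Following \cite{PS}, set
\[
\bc=\ch(\BF)\,e^{(3/2-\mu)H+\tau},\qquad c_k(j)=\int_SH^j\bc_{k+1},
\]
where $\tau\in H^2(X,\BQ)$ is determined by $c_1(1)=0$. Then $\bc_1=dH+L$ and $c_1(0)=0$. The class $\bc$ is unchanged if $\BF$ is tensored with a line bundle from $X$ or from $S$. In particular it is also defined for twisted universal sheaves, and we do not distinguish these from ordinary ones. Let $\mathbb D$ be the polynomial ring in the $c_k(j)$ of positive degree, with $c_1(1)$ omitted.

Let $\CO(-\mu)\in K(S)_\BQ$ have Chern character $e^{-\mu H}$. Since $\operatorname{td}_S=e^{3H/2}(1-H^2/8)$, the two expressions in the following definition agree:
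\begin{equation}\label{theta}
\theta=-c_1\big(R\pi_{X*}(\BF\otimes\CO(-\mu))\big)=-c_2(0)+L/8 .
\end{equation}
By Serre duality, $F\mapsto F^D$ also preserves $\theta$ and $L$.

\begin{lem}\label{H2}
Let $d\geq3$.
\begin{enumerate}
\item[(a)] The classes $\theta,L$ form a basis of $H^2(M_{d,\chi},\BC)$, and $v_0=1$.
\item[(b)] They span the space of nilpotent elements of $H^2(\FM_{d,\chi},\BC)$. The pull-back to $\FM_{d,\chi}$ is injective on the top cohomology of $M_{d,\chi}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{LeP}, these determinant classes descend to $M_{d,\chi}$, and its Picard group has rank two. The variety is unirational with rational singularities \cite[Sections 3--4]{Woolf}. So $H^i(\CO)=0$ for $i>0$, and $H^2(M_{d,\chi},\BZ)$ is the Picard group. On the fibre of $h$ over a smooth curve, $\theta$ is the principal polarization. This proves (a).

By tautological generation \cite{KLMP}, $H^2(\FM_{d,\chi})$ is spanned by $\theta,L,\tau$. The class $\tau$ is not nilpotent, as one sees on the residual gerbe $B\mathbb G_m$ of a stable sheaf. Finally, Kirwan's partial desingularization \cite{Kir} is a proper orbifold mapping birationally to $M_{d,\chi}$, and a $\mathbb G_m$-gerbe over it maps to $\FM_{d,\chi}$. This gives the injectivity.
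\end{proof}

Let $\sD_{d,\chi}$ be the subalgebra generated by $\theta$ and $L$, either in $H^*(M_{d,\chi},\BC)$ or in $H^*(\FM_{d,\chi},\BC)$. We treat the two cases simultaneously. In both, $\sD_{d,\chi}$ is determined by the ambient graded ring. Its top piece is a line in cohomological degree $2(N+g)$, on which integration over $M_{d,\chi}$ is well defined. A family of semistable sheaves over $X$ gives a homomorphism $\sD_{d,\chi}\to H^*(X,\BC)$.

\subsection{Hecke modifications.}
We consider inclusions $F'\subset F$ of pure sheaves with $F/F'\simeq\CO_p$. Let $\eta$ be the hyperplane class of the point $p$, let $\Delta=H^2+H\eta+\eta^2$, and let $\zeta$ be the first Chern class of the line $F/F'$. For a class $\ba=\sum_{k\geq1}\ba_k$ on $S\times X$, put
\[
Y_\ba(z)=\exp\Big(\sum_{k\geq1}(k-1)!\,\ba_kz^{-k}\Big)\Big|_{H=\eta}.
\]
We write $\Res$ for the coefficient of $z^{-1}$.

Given a family $\BF$ over $X$, its modifications $F'$ are parametrized by $\BP(\BF)\to S\times X$. A locally free resolution $0\to E_1\to E_0\to\BF\to0$ presents $\BP(\BF)$ as the zero locus of a section of $E_1^\vee(1)$ on $\BP(E_0)$. So $\BP(\BF)$ carries a cycle of dimension $\dim X+1$, the localized Euler class. Dually, given a family $\BF'$, the sheaves $F$ are parametrized by $\BP(\BF'^D)$, with tautological class $-\zeta$. The projective bundle formula gives the two push-forwards to $S\times X$:
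\begin{equation}\label{push}
f(\zeta)\mapsto\Res f(z)\,Y_{\ch\BF}(z),\qquad
f(\zeta)\mapsto-\Res f(z)\,Y_{\ch\BF'}(z-3\eta)^{-1}.
\end{equation}

We rewrite this in normalized terms, using primes for the classes of $F'$. Put $z=\zeta-\mu\eta+\tau$ and $\delta_z=\Delta e^z(1+\eta^2/8)$. Riemann--Roch for the diagonal and the condition $c_1'(1)=0$ give
\begin{equation}\label{change}
\bc'=(\bc-\delta_z)\,e^{H/d+\eta/d-L/d^2},\qquad z'=z+\frac{2\eta}d-\frac L{d^2},\qquad
\theta'=\theta+z+\frac\eta d-\frac L{2d^2}.
\end{equation}
The formulas \eqref{push} become
\begin{equation}\label{push2}
f(z)\mapsto\Res f(z)\,Y_\bc(z+\tfrac32\eta),\qquad
f(z')\mapsto-\Res f(z)\,Y_{\bc'}(z-\tfrac32\eta)^{-1}.
\end{equation}

\subsection{Crossing a wall.}
Assume $d\geq4$. Fix a line $\ell_0\subset S$ and a very general linear system $\Lambda\simeq\BP^{d-1}$ in $|dH|$. Unions of curves of degrees $d_1$ and $d_2$ have codimension $d_1d_2$ in $|dH|$. So all members of $\Lambda$ are integral, except for
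\[
\nu=\binom{N-d+1}2
\]
curves $\ell\cup C'$. This number is the degree of the multiplication map $\BP^2\times\BP^{N-d-1}\to\BP^N$ times the degree of its image. Here $\ell$ is a line, $C'$ is smooth and meets $\ell$ transversally, and $\ell\cup C'$ is transverse to $\ell_0$.

For a sheaf $F$ on $\ell\cup C'$, let $F^\ell$ and $F_\ell$ be its largest subsheaf and its largest pure quotient supported on $\ell$. For $\sigma\in\BZ$, let $J_{\chi,\sigma}$ parametrize torsion-free sheaves of rank one and Euler characteristic $\chi$ on members of $\Lambda$, subject on the reducible members to
\[
\chi(F^\ell)\leq\sigma<\chi(F_\ell).
\]
\'Etale locally on $\Lambda$ this is stability for a general polarization, so $J_{\chi,\sigma}$ is a proper algebraic space \cite{Est}. It is smooth of dimension $g+d-1$, by Bertini's theorem and the vanishing of $\Ext^2_S(F,F)$. Its fibres over $\Lambda$ have dimension $g$; see \cite{AIK} for the integral curves. For $\Phi\in\mathbb D$ we write $I_{\chi,\sigma}(\Phi)=\int_{J_{\chi,\sigma}}\Phi$. Tensoring with $\CO(1)$ gives
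\begin{equation}\label{period}
I_{\chi+d,\sigma+1}=I_{\chi,\sigma}.
\end{equation}
For $0\leq\chi<d$, the sheaves in $J_{\chi,0}$ are semistable, and $J_{\chi,0}$ maps birationally onto $h^{-1}(\Lambda)$. Hence
\begin{equation}\label{vI}
v_j(\chi)=I_{\chi,0}(L^{d-1-j}e^\theta),\qquad 0\leq j\leq d-1,\quad 0\leq\chi<d.
\end{equation}

\begin{lem}\label{flop}
Let $F_1=\CO_\ell(\sigma-1)$. Let $F_2$ be the Poincar\'e bundle of Euler characteristic $\chi-\sigma$ on $C'\times\Pic(C')$, trivialized at a point of $C'$. Then
\[
I_{\chi,\sigma}(\Phi)-I_{\chi,\sigma-1}(\Phi)=(-1)^{d-1}\sum_{\ell\cup C'}\Res z^{2-2d}\int_{\Pic(C')}\Phi\big(\ch(F_1)e^z+\ch(F_2)\big),
\]
where $\Phi$ is evaluated on the normalization of its argument. The right side is polynomial in $\chi$, and it vanishes if $L$ divides $\Phi$.
\end{lem}

\begin{proof}
The sheaves in $J_{\chi,\sigma}\setminus J_{\chi,\sigma-1}$ are the non-split extensions of $F_2$ by $F_1$. Those in $J_{\chi,\sigma-1}\setminus J_{\chi,\sigma}$ are the non-split extensions of $F_1$ by $F_2$. The bundles $\Ext^1(F_2,F_1)$ and $\Ext^1(F_1,F_2)$ on $\Pic(C')$ have rank $d-1$. They are sums of algebraically trivial line bundles, one for each node, so their Chern classes vanish.

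The groups $\Ext^2(F_i,F_j)$ vanish, and $\Lambda$ is transverse to the locus of reducible curves. So the normal bundle of $\BP(\Ext^1(F_2,F_1))$ in $J_{\chi,\sigma}$ is $\Ext^1(F_1,F_2)\otimes\CO(-1)$. Blow up this locus. The exceptional divisor $E$ is a $\BP^{d-2}\times\BP^{d-2}$-bundle over $\Pic(C')$, with hyperplane classes $z_1,z_2$ and $E|_E=-z_1-z_2$. The kernel of $\BF\to F_2|_E$ restricts on $E$ to the tautological extension of $F_1(z_1)$ by $F_2(-E)$. After doing this at each reducible curve, we obtain a birational morphism to $J_{\chi,\sigma-1}$.

Put $f(z)=\Phi(\ch(F_1)e^z+\ch(F_2))$. The two Chern characters differ by the push-forward of $\ch(F_2)(1-e^{-E})/E$ from $E$. So the contribution of $\ell\cup C'$ to the difference is
\[
\int_E\frac{f(z_1)-f(-z_2)}{-z_1-z_2}.
\]
Only the monomial $z_1^{d-2}z_2^{d-2}$ contributes, which gives the formula. Finally, $\ch(F_2)$ is linear in $\chi$, and $L$ vanishes on $E$.
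\end{proof}

\subsection{Polynomiality in $\chi$.}
We first identify the cycles in \eqref{push}. Let $J$ be one of our compactified Jacobians, over $\Lambda$ or over a general hyperplane in $\Lambda$, and let $p$ range over $S$ or over $\ell_0$. If $F$ needs $r$ generators at $p$, then its support has multiplicity at least $r$ there. This imposes $\binom{r+1}2$ conditions on the point and the curve, while the fibre of $\BP(\BF)$ is $\BP^{r-1}$. Since the fibres of $J$ have dimension $g$, the space $\BP(\BF)$ has the expected dimension, and the locus where $p$ is a smooth point of the support is dense in it. On this locus the modification is $F'=F(-p)$. The same holds for $\BP(\BF'^D)$. So both cycles are fundamental classes.

\begin{prop}\label{poly}
For fixed $\sigma$ and $\Phi$, the integral $I_{\chi,\sigma}(\Phi)$ is a polynomial in $\chi$. If $L$ divides $\Phi$, it is independent of $\chi$ and $\sigma$.
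\end{prop}

\begin{proof}
Let $\CH$ be the space of pairs $F'\subset F$ with $F\in J_{\chi,\sigma}$ and $p\in\ell_0$. By \eqref{push2},
\[
\int_\CH\Phi(\bc')=I_{\chi,\sigma}(T\Phi),\qquad T\Phi=[\eta^1]\Res\Phi(\bc')\,Y_\bc(z+\tfrac32\eta),
\]
where $\bc'$ is given by \eqref{change}. The operator $T$ on $\mathbb D$ preserves degrees and does not depend on $\chi$. Give $c_k(j)$ weight $k$, give $z$ weight $1$, and give $H$ and $\eta$ weight $0$. Then $\bc'_{k+1}-\bc_{k+1}$ has weight less than $k$. Also $\Res z^iY_\bc(z+\frac32\eta)$ has weight at most $i$, and equals $d\eta+L$ for $i=0$. Hence $U=T/d$ is unipotent on each graded piece of $\mathbb D$.

Let $\CH'$ be the space of pairs with $F'\in J_{\chi-1,\sigma}$ and $p\in\ell_0$. It has degree $d$ over $J_{\chi-1,\sigma}$. Near each reducible curve, $\CH$ and $\CH'$ consist of $d$ sheets, indexed by the intersection points with $\ell_0$. They agree except on the sheet where $p\in\ell$. On that sheet, $F'=F(-p)$ lies in $J_{\chi-1,\sigma-1}$ for $\CH$, and in $J_{\chi-1,\sigma}$ for $\CH'$. The proof of Lemma \ref{flop} applies to this sheet and gives
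\[
I_{\chi,\sigma}(T\Phi)=d\,I_{\chi-1,\sigma}(\Phi)-\big(I_{\chi-1,\sigma}(\Phi)-I_{\chi-1,\sigma-1}(\Phi)\big).
\]
The term in parentheses is polynomial in $\chi$. So are the powers $U^\chi$. Therefore $I_{\chi,\sigma}\circ U^\chi-I_{\chi-1,\sigma}\circ U^{\chi-1}$ is polynomial in $\chi$, and the first claim follows.

If $L$ divides $\Phi$, then $I_{\chi,\sigma}(\Phi)$ is independent of $\sigma$ by Lemma \ref{flop}. By \eqref{period} it is a periodic polynomial in $\chi$, hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numbers}(a) and (b)]
Part (a) follows from \eqref{vI} and Proposition \ref{poly}. For (b), take $\Phi=e^\theta$ in Lemma \ref{flop}. By \eqref{theta}, the value of $\theta$ on $\ch(F_1)e^z+\ch(F_2)$ is $(\mu-\sigma)z$ plus the principal polarization of $\Pic(C')$. Write $I_{\chi,0}(e^\theta)=P(\mu)$, with $P$ a polynomial. By \eqref{period} and Lemma \ref{flop},
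\[
P(\mu+1)-P(\mu)=I_{\chi,-1}(e^\theta)-I_{\chi,0}(e^\theta)=(-1)^d\,\nu\,\frac{\mu^{2d-3}}{(2d-3)!}.
\]
So $P(\mu)=(-1)^d\nu B_{2d-2}(\mu)/(2d-2)!$ up to an additive constant. Now apply \eqref{vI}.
\end{proof}

\section{The second and third cumulants}\label{sec:loop}

This section proves Theorem \ref{numbers}(c). We work over a general hyperplane $\Lambda'\subset\Lambda$, all of whose members are integral. Put $R=H^*(\Lambda',\BQ)=\BQ[L]/(L^{d-1})$. By Proposition \ref{poly}, the push-forward $h_*\Phi\in R$ from $h^{-1}(\Lambda')$ is independent of $\chi$ for every $\Phi\in\mathbb D$. Write $V=h_*e^\theta=V_\chi(L)\in R$. For Laurent series in $z$, the notation $f_1\sim f_2$ means that $f_1-f_2$ has no negative powers of $z$.

\subsubsection*{Step 1: a functional equation}
We absorb the change of normalization in \eqref{change} by a formal Gaussian average. For $f$ polynomial in $s$ and a power series in $t$, set
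\[
\BE f=\exp\Big(\frac1d\partial_s\partial_t-\frac L{2d^2}\partial_t^2\Big)f\,\Big|_{s=t=0}.
\]
This is a finite sum because $L$ is nilpotent. The usual shift rule reads
\begin{equation}\label{shift}
\BE\big[e^{s\eta+t}f(s,t)\big]=e^{\eta/d-L/2d^2}\;\BE\Big[f\Big(s+\frac1d,\;t+\frac\eta d-\frac L{d^2}\Big)\Big].
\end{equation}
Put $\ba=\bc\,e^{sH+t}$. For a polynomial $\Phi$ in the K\"unneth components of $\ba$, define
\[
\langle\Phi\rangle=V^{-1}h_*\BE\big[e^\theta\Phi(\ba)\big]\in R.
\]
On the Hecke correspondence let $\tilde z=z+s\eta+t$, and define $\ba'$ and $\tilde z'$ in the same way from $\bc'$ and $z'$. Comparing \eqref{change} with \eqref{shift}, we find for all $i\geq0$ that
\[
\BE\big[e^{\theta+\tilde z}\,\tilde z^i\,\Phi(\ba-\delta_{\tilde z})\big]=\BE\big[e^{\theta'}\,\tilde z'^i\,\Phi(\ba')\big].
\]
Push both sides to $S\times\Lambda'$ by \eqref{push2}, and use the independence of $\chi$. The result is
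\[
\big\langle e^z\Phi(\ba-\delta_z)Y_\ba(z+\tfrac32\eta)+\Phi(\ba)Y_\ba(z-\tfrac32\eta)^{-1}\big\rangle\sim0 .
\]
This bracket has only finitely many negative powers of $z$. Indeed $s$ occurs to a bounded power, $\BE[s^it^j]=0$ for $j\gg i$, and cohomology classes of large degree vanish. Now write
\[
\phi(z)=\frac z2+\log Y_\ba(z)=\phi_0+\phi_1\eta+\phi_2\eta^2,
\]
so that $\phi_0=z/2+L/z+O(z^{-2})$, $\phi_1=d/z+O(z^{-2})$ and $\phi_2=O(z^{-2})$. After division by the unit $e^{z/2-3\eta/4}$, the equation becomes
\begin{equation}\label{loop}
\big\langle\Phi(\ba-\delta_z)\,e^{\phi(z+3\eta/2)}+\Phi(\ba)\,e^{-\phi(z-3\eta/2)}\big\rangle\sim0 .
\end{equation}
Replacing $\ba$ by $\ba-\delta_z$ subtracts $(w-z)^{-2}$ from $\phi_2(w)$ modulo $\eta$. It subtracts $\eta(w-z)^{-2}$ from $\phi_1(w)$ modulo $\eta^2$, and it fixes $\phi_0$ modulo $\eta^2$. Here $(w-z)^{-2}$ is expanded in powers of $z/w$.

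\subsubsection*{Step 2: the constant term in $\eta$}
Put
\[
r=z\sqrt{1+4L/z^2}\in R[z^{\pm1}],\qquad\varphi=r/2,\qquad \varepsilon=\phi_0-\varphi=O(z^{-2}).
\]
The series $\cosh\varphi$ and $\sinh\varphi/\varphi$ are units of $R[[z]]$. It follows that
\begin{equation}\label{unique}
\text{if $f\in z^{-2}R[z^{-1}]$ and $f\sinh\varphi\sim0$, then $f=0$.}
\end{equation}
Indeed $f\varphi\sim0$ and $f\varphi=O(z^{-1})$.

Let $\mathfrak e$ be the ideal generated by the coefficients of $\varepsilon$ in the $R$-algebra that they generate. Fix a polynomial $\Psi$, and suppose that $\langle\Psi\Phi\cosh\phi_0\rangle\sim0$ for all $\Phi\in\mathfrak e^i$. We claim that $\langle\Psi\mathfrak e^{i+1}\rangle=0$. For degree reasons, $\langle\Psi\mathfrak e^l\rangle=0$ for $l\gg0$. If $\langle\Psi\mathfrak e^{l+2}\rangle=0$ with $l\geq i$, then the hypothesis gives $\langle\Psi\Phi\varepsilon\rangle\sinh\varphi\sim0$ for $\Phi\in\mathfrak e^l$. So $\langle\Psi\mathfrak e^{l+1}\rangle=0$ by \eqref{unique}, and the claim follows by descending induction.

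By \eqref{loop} at $\eta=0$, the claim applies with $i=0$ to any polynomial $\Psi$ in the coefficients of $\phi_1$. Thus \emph{$\phi_0$ may be replaced by $\varphi$ in every bracket not involving $\phi_2$.} The claim then applies with $i=1$ to the coefficients of $\phi_2$, so $\langle\phi_2\,\mathfrak e^2\rangle=0$. Taking $\Phi=\phi_2(w)$, we find that $C(z,w)=\langle\varepsilon(z)\phi_2(w)\rangle$ satisfies
\begin{equation}\label{cov}
\big(2C(z,w)-(w-z)^{-2}\big)\sinh\varphi(z)\sim0 .
\end{equation}
By \eqref{unique}, this has at most one solution in $z^{-2}w^{-2}R[z^{-1}][[w^{-1}]]$. One checks directly that the solution is
\[
C(z,w)=\frac1{2(w-z)^2}\Big(1-\frac{zw+4L}{r(z)r(w)}\Big),\qquad\text{so that}\quad C(z,z)=\frac L{r^4}.
\]

\subsubsection*{Step 3: the linear term in $\eta$}
From now on in this section, primes denote derivatives in $z$. Let $m_i=\langle\phi_i\rangle$. For $\Phi=1$, the linear term of \eqref{loop} is
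\[
2m_1\sinh\varphi+3\varphi'\cosh\varphi\sim0.
\]
Taking $\Phi=\phi_1(w)$ and subtracting $m_1(w)$ times this relation, we see that $\langle\phi_1(z)\phi_1(w)\rangle-m_1(z)m_1(w)$ satisfies \eqref{cov}. It therefore equals $C(z,w)$. Put
\[
\Gamma=\varphi\coth\varphi=1+b_1r^2+b_2r^4+b_3r^6+\cdots,\qquad b_1=\tfrac1{12},\quad b_2=-\tfrac1{720},\quad b_3=\tfrac1{30240}.
\]
The relation says that $p=\varphi m_1+\frac32\Gamma\varphi'$ has no negative powers of $z$. We have $\varphi m_1=d/2+O(z^{-1})$ and
\[
2\varphi'=z/r=1-2Lr^{-2}-2L^2r^{-4}-4L^3r^{-6}-\cdots.
\]
Hence $p$ is the following power series in $r^2$ and $L$:
\begin{multline}\label{p}
p=\frac{2d+3}4+\frac34\Big(b_1(r^2-2L)+b_2(r^4-2Lr^2-2L^2)\\+b_3(r^6-2Lr^4-2L^2r^2-4L^3)+\cdots\Big).
\end{multline}

\subsubsection*{Step 4: the quadratic term in $\eta$}
For $\Phi=1$, the expression inside \eqref{loop} is $2e^{3\eta\phi'/2}\cosh(\phi+\frac98\eta^2\phi'')$. Write $\rho=\coth\varphi$. Take the coefficient of $\eta^2$, divide by $2\sinh\varphi/\varphi$, and use Steps 2 and 3. This gives $\varphi m_2+K\sim0$, where
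\[
K=\varphi\rho\Big(\frac98\varphi'^2+\frac32m_1'+\frac12m_1^2+\frac32C(z,z)\Big)+\varphi\Big(\frac98\varphi''+\frac32\varphi'm_1\Big).
\]
We multiply by $z$ and take the residue. On one side,
\[
\Res z\varphi m_2=\Big\langle\int_S\ba_3\Big\rangle=1+\frac L8-\langle\theta\rangle,\qquad\langle\theta\rangle=g+L\partial_L\log V .
\]
On the other side, substituting $m_1=p/\varphi-\frac32\rho\varphi'$ gives
\[
K=\frac{2\Gamma p^2}{r^2}+\frac32\varphi\Big(\frac{\rho p}\varphi\Big)'+\varphi\Big(\frac{27}8\rho(\rho^2-1)\varphi'^2+\frac98(1-2\rho^2)\varphi''+\frac32\rho\,C(z,z)\Big).
\]
We have $\varphi'^2=\frac14-L/r^2$ and $\varphi''=2L/r^3$. So the last summand is a Laurent series in $r^2$ whose coefficients have degree at most one in $L$. Moreover $\Res zr^{2i}$ is $1$ for $i=-1$ and $0$ otherwise. We integrate the middle summand by parts. Modulo the span of $1$ and $L$, we obtain
\[
L\partial_L\log V\equiv2\big(p|_{r^2=0}\big)^2-6\,\Xi(\Gamma p),\qquad \Xi(f)=\Res f\cdot(r^{-1}-2Lr^{-3}).
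\]
Since $\Res r^{2i-1}=\binom{2i}iL^i$ for $i\geq0$, the $R$-linear map $\Xi$ sends $r^{2i}$ to a multiple of $L^i$. It sends $1,r^2,r^4,r^6$ to $1,0,2L^2,8L^3$. Inserting \eqref{p}, we get
\[
2\kappa_2=-\frac92\big(b_1^2+(2d+3)b_2\big)=\frac{d-1}{80},\qquad
3\kappa_3=-15(2d+3)b_3-27b_1b_2=\frac{33-20d}{20160}.
\]
The first identity holds when $L^2\neq0$ in $R$, that is for $d\geq4$, and the second for $d\geq5$. This proves Theorem \ref{numbers}(c). \qed

\section{Nilpotent divisor classes}\label{sec:nil}

Define the integer $k$ by
\[
0\leq k\leq d/2,\qquad k\equiv\pm(\chi+g-1)\bmod d .
\]
Since $d$ divides $2(g-1)$, knowing $k$ is the same as knowing $\pm\chi\bmod d$. In this section $n=N+1=\binom{d+2}2$.

\begin{prop}\label{nil}
Assume $d\geq4$ and $k\neq1$. If $D\in\sD_{d,\chi}$ has cohomological degree $2$ and $D^n=0$, then $D\in\BC L$.
\end{prop}

Suppose for a contradiction that $D^n=0$ for some $D\in\theta+\BC L$. By the symmetries we may take $\chi=1-g-k$. Put $A=-\mu=(g-1+k)/d$.

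Let $C$ be any curve of degree $d$. A saturated subsheaf of $\CO_C$ of degree $0<e<d$ has the form $\CO_{C''}(e-d)$ with $\deg C''=e$. Its slope is smaller than that of $\CO_C$ by $(d-e)/2$. This has two consequences.
\begin{itemize}
\item The ideal $I_{Z/C}$ of any subscheme $Z\subset C$ of length $k$ is semistable, because $k/d\leq\frac12$.
\item Any pure sheaf containing the ideal $I_{p/C}$ of a point with colength one is semistable, because $1/e\leq(d-e)/2$.
\end{itemize}
We test $D^n=0$ on families of these sheaves.

\subsection{The case $k\geq2$.}
Put $m=d-k$. Let $T$ be the space of pairs $Z\subset\ell$, where $\ell$ is a line and $Z$ has length $k$. Then $T$ is the bundle of lines in $\Sym^kW$ over $\check\BP^2$, where $W$ has fibre $H^0(\CO_\ell(1))$. Let $X\subset T\times|dH|$ be the locus where $Z\subset C$, with the family $I_{Z/C}$. It is the zero locus of a regular section of $Q\otimes\CO(L)$, where $Q$ has fibre $H^0(\CO_Z(d))$.

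\subsubsection*{Step 1: three equations}
Let $b$ be the hyperplane class of $\check\BP^2$. The Chern roots of $W$ are $b/2\pm w$, with $w^2=-\frac34b^2$. Put $y=c_1(\CO_T(1))+kb/2$ and
\[
E_i(y)=\prod_{j=0}^i\big(y+(i-2j)w\big)=y^{i+1}\Big(1+\frac34\binom{i+2}3\frac{b^2}{y^2}\Big).
\]
In the rest of this subsection $\Res$ is the residue at $y=0$. Then $\int_Tf=[b^2]\Res f/E_k(y)$. For $j\gg0$, the bundle with fibre $H^0(\CO_Z(j))$ is $\Sym^jW/(\Sym^{j-k}W\otimes\CO_T(-1))$. With $\xi=L+db/2$, it follows that the Euler class of $Q\otimes\CO(L)$ is $E_d(\xi)/E_m(\xi-y)$. It also follows from \eqref{theta} that, for some $a\in\BC$,
\[
D|_X=aL+\delta,\qquad\delta=(A-k+1)y+\tfrac12kA\,b,\qquad A-k+1=\frac{(d-1)(m-k)}{2d}.
\]

We first exclude $a=0$, using Woolf's description of the nef cone \cite[Sections 7--8]{Woolf}. Its edge other than $L$ is spanned by the pull-back of an ample class under a morphism which contracts the projective spaces $\{I_{Z/C}:C\supset Z\}$. For $d\geq4$ this morphism is birational, with exceptional locus of dimension $N+k<N+g$. If $a=0$, then $D$ vanishes on these projective spaces and is therefore proportional to that pull-back. So $D^{N+g}\neq0$, a contradiction.

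Thus $a\neq0$. The product of $(aL+\delta)^n$ with the Euler class vanishes in $H^*(T)[L]/(L^n)$. So $(1+\delta/aL)^nE_d(\xi)/E_m(\xi-y)$ is a polynomial in $L$, hence in $\xi$. It is homogeneous of degree $k$. Setting $\xi=1$ and $x=1-y$, we conclude that
\[
\Omega=\Big(1+\frac{\delta/a}{1-db/2}\Big)^n\frac{E_d(1)}{E_m(x)}\in H^*(T)
\]
vanishes in degrees above $k$. As $\dim T=k+2$, the integrals of $\Omega$, $b\Omega$ and $y\Omega$ are zero. To write them out, put
\begin{gather*}
\epsilon=\frac{A-k+1}a,\qquad u=1+\epsilon y,\qquad\psi=\frac{kA}{2a}+\frac{d\epsilon}2y,\qquad\omega=y^{-k-1}x^{-m-1},\\
\Sigma=\binom{k+2}3y^{-2}+\binom{m+2}3x^{-2}-\binom{d+2}3,\qquad \{f\}=\Res f\omega .
\end{gather*}
The base of the $n$-th power in $\Omega$ is $u+\psi\cdot(b+\frac d2b^2)$. We obtain
\begin{equation}\label{three}
\{u^{n-1}\psi\}=0,\qquad
\Big\{\Psi\cdot\Big(\binom n2u^{n-2}\psi^2+\frac{nd}2u^{n-1}\psi-\frac34u^n\Sigma\Big)\Big\}=0\quad\text{for }\Psi=1,u .
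\end{equation}
If $k=d/2$, then $\epsilon=0$ and the first equation reads $\frac{kA}{2a}\binom dk=0$, which is false. So we may assume $k<m$ and $\epsilon\neq0$.

\subsubsection*{Step 2: simplifying the equations}
We have $\psi=\frac{d\epsilon}2l$, where $l=y+\alpha=\alpha x+\beta y$ and
\[
\alpha=\frac{2k(g-1+k)}{d(d-1)(m-k)},\qquad\beta=\alpha+1=\frac{2m(g-1+m)}{d(d-1)(m-k)}.
\]
Let $P=kx+my+(d+2)xy$ and $q=d^2l^2-P$. Differentiation in $y$ shows that $6\Sigma\omega=(P\omega)''$. We integrate by parts twice in \eqref{three}. For $\Psi=u$ we also use $\{u^nl\}=\epsilon\{u^{n-1}l^2\}$, which follows from the first equation. The equations become
\begin{equation}\label{three2}
\{u^{n-1}l\}=\{u^{n-1}q\}=\{u^{n-2}q\}=0 .
\end{equation}
Define $t\in\BC$ by $U:=-2u/\epsilon=1+t-2y$. Since $(xy\omega)'=-(kx-my)\omega$, one more integration by parts gives
\begin{equation}\label{ibp}
\{u^{j-1}R_j\}=0,\qquad R_j=2jxy+U\cdot(kx-my).
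\end{equation}

For $j=n-1$ and $j=n-2$, the functional $f\mapsto\{u^jf\}$ is nonzero on linear polynomials. Indeed, let $u^jx^{-m-1}=\sum f_iy^i$, so that $\{u^j\}=f_k$ and $\{u^jy\}=f_{k-1}$. The logarithmic derivative of this series expresses $\epsilon(j-m-i)f_{i-1}$ as a linear combination of $f_i$ and $f_{i+1}$. Since $j-m-i>0$ for $i<k$, the vanishing of $f_k$ and $f_{k-1}$ would force $f_0=0$. But $f_0=1$.

\subsubsection*{Step 3: elimination}
Put
\[
\gamma=\alpha\beta,\qquad s=k\beta+m\alpha=\frac{2km(d-2)}{(d-1)(m-k)},\qquad\pi=k\beta-m\alpha=\frac{2km}{d(d-1)}.
\]
From $\beta-\alpha=1$ we get
\[
k\beta+\alpha s=k\beta^2+m\alpha^2=\pi+d\gamma,\qquad(\alpha+\beta)s=\pi+2d\gamma .
\]
The value of $P$ at $y=-\alpha$ is $P_0=\pi-(d+2)\gamma$.

The leading coefficients of $q$ and $R_n$ are $d^2+d+2$ and its negative. So $R_n+q$ is linear. By \eqref{three2} and \eqref{ibp}, it is killed by $\{u^{n-1}\,\cdot\,\}$, as is $l$. Hence $R_n+q=\lambda l$ for some $\lambda$. Evaluating at $y=-\alpha$ and at $y=0$ gives
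\begin{equation}\label{tl}
ts=d^2\gamma,\qquad\lambda s=d^2(\pi+d\gamma).
\end{equation}

The functional $\{u^{n-2}\,\cdot\,\}$ kills $q$, $Ul$ and $R_{n-1}+q=\lambda l-2xy$. So it kills
\[
\gamma q+\tfrac12P_0(\lambda l-2xy)=Gl,\qquad G=d^2\gamma\,l+\tfrac12P_0\lambda-k\beta x-m\alpha y .
\]
The polynomial $\lambda l-2xy$ is not divisible by $l$. If $G$ and $U$ were linearly independent, the functional would kill every polynomial of degree at most two, contrary to Step 2. So $G$ is a multiple of $U$, which means $G(0)+G(1)=t\,(G(0)-G(1))$. Multiplying by $s$ and using \eqref{tl}, we get
\[
d^2\gamma(\pi+2d\gamma)-s^2+d^2\big(\pi-(d+2)\gamma\big)(\pi+d\gamma)+d^2\gamma(d^2\gamma+\pi)=0 .
\]
All terms containing $\gamma$ cancel, leaving $s^2=d^2\pi^2$. This says $m-k=d-2$, that is $k=1$, a contradiction.

\subsection{The case $k=0$.}
Now $A=(d-3)/2$. Start from the family $\BF'=I_{p/C}$ over the universal curve, and enlarge each sheaf at a second point. Let $\eta_1,\eta_2$ be the hyperplane classes of the two points, let $\Delta$ be their diagonal, and put $u_i=L+d\eta_i$. On $\BP(\BF'^D)$ we have, for some $s\in\BC$,
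\[
D=sL+A\eta_1-A\eta_2-\zeta .
\]
From $[\BF']=[\CO_C]-[\CO_\Delta]$ we compute
\[
Y_{\ch\BF'}(z)^{-1}=\frac z{z+u_2}\Big(1+\frac\Delta{z(z+3\eta_2)}\Big).
\]
So the residue in \eqref{push} has contributions from $\zeta=3\eta_2-u_2$ and from $\zeta=0$. Put $\sigma=s+1$. Then $D^n=0$ implies that
\[
u_1u_2\big(\sigma L+A(\eta_1+\eta_2)\big)^n+u_1\Delta\,\frac{(\sigma L+2A\eta_1)^n-(sL)^n}{L+2A\eta_1}
\]
vanishes on $S\times S\times|dH|$. Integrating against $\eta_1$ gives
\begin{equation}\label{exp}
3s^n=\sigma^{n-3}\Big(3\sigma^3+(d^2+2)nA\sigma^2+3d\binom n2A^2\sigma+3\binom n3A^3\Big).
\end{equation}
In particular $\sigma\neq0$. Integrating against $L+2A\eta_1$ shows that $y=1/\sigma$ is a root of the cubic $e_3y^3+e_2y^2+e_1y+e_0$, where
\begin{align*}
e_3&=6\binom n4A^4,& e_2&=9(d-1)\binom n3A^3,\\
e_1&=(d-1)(5d-4)\binom n2A^2,& e_0&=d(d-1)(d-2)nA .
\end{align*}

We claim that $y$ is an algebraic integer. Otherwise $v(\sigma)>0$ for some $p$-adic valuation $v$, normalized by $v(p)=1$. Then $v(s)=0$, and $v(\sigma)\geq\frac13$ because $\sigma$ has degree at most three. Since $n\geq15$ and $2A\in\BZ$, equation \eqref{exp} gives $v(3)\geq4-3v(2)$. This fails for every prime.

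However, the cubic has no root which is an algebraic integer.
\begin{itemize}
\item For $d\geq6$, the ratios
\[
\frac{e_3}{e_2}=\frac{(d+4)(d-3)}{24},\qquad\frac{e_2}{e_1}=\frac{3(n-2)A}{5d-4},\qquad\frac{e_1}{e_0}=\frac{(5d-4)(n-1)A}{2d(d-2)}
\]
exceed $1$. By the Enestr\"om--Kakeya theorem, all roots satisfy $0<|y|<1$. So no root has a nonzero integer as its norm.
\item For $d=5$, the cubic is proportional to $57y^3+76y^2+28y+2$. This is primitive, not monic, and irreducible by Eisenstein's criterion.
\item For $d=4$, it is proportional to $91y^3+273y^2+224y+32$, which is a nonzero constant modulo $7$.
\end{itemize}
This contradiction completes the proof of Proposition \ref{nil}. \qed

\begin{rmk}
We do not decide whether Proposition \ref{nil} holds for $k=1$. This case is not needed, because of two inequivalent Euler characteristics at least one has $k\neq1$.
\end{rmk}

\section{Proof of the main result}\label{sec:proof}

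The symmetries show that (a) implies the other statements of Theorem \ref{main}. By Lemma \ref{H2}, each of (b), (c), (d) gives a graded isomorphism
\[
f\colon\sD_{d,\chi}\xrightarrow{\ \sim\ }\sD_{d',\chi'}.
\]
Comparing top degrees gives $d=d'$. We may assume $0\leq\chi,\chi'\leq d/2$, and we suppose for a contradiction that $\chi\neq\chi'$.

\subsection{Comparing cumulants.}
Let $d\geq4$. After exchanging $\chi$ and $\chi'$ if necessary, Proposition \ref{nil} applies to $\chi'$. Since $f(L)^{N+1}=0$, we have $f(L)=cL$ and $f(\theta)=a\theta+bL$ with $ac\neq0$. In top degree, $f$ rescales the integral by a constant. The binomial theorem and $v_0=1$ then give
\[
V_\chi(x)\equiv e^{bx/c}\,V_{\chi'}(\lambda x)\mod x^{N+1},\qquad\lambda=a/c .
\]
Taking logarithms,
\begin{equation}\label{scale}
\kappa_j(\chi)=\lambda^j\kappa_j(\chi'),\qquad2\leq j\leq N .
\end{equation}
By Theorem \ref{numbers}(a), we also have
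\begin{equation}\label{diff}
\kappa_{d-1}(\chi)-\kappa_{d-1}(\chi')=v_{d-1}(\chi)-v_{d-1}(\chi').
\end{equation}

\subsection{The case $d\geq5$.}
By Theorem \ref{numbers}(c), the numbers $\kappa_2$ and $\kappa_3$ are nonzero and independent of $\chi$. So \eqref{scale} gives $\lambda^2=\lambda^3=1$, and $\lambda=1$. By \eqref{diff} and Theorem \ref{numbers}(b), $B_{2d-2}(\chi/d)=B_{2d-2}(\chi'/d)$. This contradicts the strict monotonicity of $B_{2d-2}$ on $[0,\frac12]$.

\subsection{The case $d=4$.}
Here $\kappa_2\neq0$ gives $\lambda=\pm1$, so $\kappa_3(\chi)=\pm\kappa_3(\chi')$. On $M_{4,0}$ the class $\theta$ is integral, so $(3+j)!\,v_j(0)\in\BZ$. Hence $\kappa_3(0)=v_3-v_1v_2+v_1^3/3$ has $2$-adic valuation at least $-9$. Theorem \ref{numbers}(b) and \eqref{diff} give
\[
\kappa_3(1)-\kappa_3(0)=-\frac{55}{720}\cdot\frac{99}{4096},\qquad\kappa_3(2)-\kappa_3(0)=-\frac{55}{720}\cdot\frac3{64}.
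\]
So $\kappa_3(1)$ and $\kappa_3(2)$ have valuations $-16$ and $-10$. The three valuations are distinct, a contradiction.

\subsection{The case $d=3$.}
The space $M_{3,1}$ is the universal cubic in $S\times\BP^9$ \cite{LeP}. So $\sD_{3,1}$ contains a nonzero divisor class with vanishing cube, namely $H$.

In $M_{3,0}$, the sheaves with a nonzero section are the sheaves $\CO_C$. They form the theta divisor, which is the image of $\BP^9$ and has multiplicity one because $v_0=1$. By \eqref{theta}, $\theta$ restricts to $-L$ on this $\BP^9$. So a divisor class with vanishing cube must be a multiple of $\theta+L$. But $\theta(\theta+L)$ is numerically trivial, whence
\[
\int(\theta+L)^{10}=\int(\theta+L)L^9=1 .
\]
Thus $\sD_{3,0}$ contains no nonzero divisor class with vanishing cube, and $\sD_{3,0}\not\simeq\sD_{3,1}$. Theorem \ref{main} is proved. \qed

\begin{rmk}
These two spaces give an independent check of the Bernoulli formula. On the universal cubic, $\theta=\frac13H-\frac59L$. Modulo $x^{10}$ we get $V_1(x)=e^{-5x/9}(1+x/18)$ and $V_0(x)=(1-e^{-x})/x$. Hence
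\[
v_2(1)-v_2(0)=-\frac7{162}=-\binom72\frac{B_4(1/3)-B_4(0)}{4!},
\]
which is the formula of Theorem \ref{numbers}(b) at $d=3$.
\end{rmk}

\end{document}
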